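\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Exp}{Exp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
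\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Freiman rigidity of approximate lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every $2$-Freiman quasimorphism from an approximate group to an arbitrary group comes, up to a finite error, from a homomorphism of a central extension. For approximate lattices in simple Lie groups, other than those commensurable with rank one lattices, we deduce a normal subgroup theorem and a superrigidity theorem for such maps. We also prove that an approximate lattice in a locally compact second countable group has Property (FFFF$H$) of Bj\"orklund and Hartnick if and only if the ambient group has Ozawa's Property (TTT), and we solve their problem of finding approximate groups with Property (FFFF$L^p$), for every $p\in(1,\infty)$. We assume neither cocompactness nor the existence of an invariant measure on the hull.
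\end{abstract}

\maketitle

\section{Introduction}

\subsection{Approximate lattices and their morphisms}
The subject of this article is the rigidity of maps defined on approximate lattices. An \emph{approximate subgroup} of a group is a symmetric set $\Lambda$ containing the identity such that $\Lambda^2\subset\Lambda F$ for a finite set $F$. It generates an \emph{enveloping group} $\Lambda^\infty$, which is countable throughout this article, and $(\Lambda,\Lambda^\infty)$ is called an \emph{approximate group}. Two sets $A,B$ are \emph{commensurable} if $A\subset BF$ and $B\subset AF$ for a finite set $F$.

Let $G$ be a locally compact second countable (lcsc) group. As in \cite{Hr}, an \emph{approximate lattice} in $G$ is a closed and discrete approximate subgroup $\Lambda$ such that $\Lambda\cF=G$ for a Borel set $\cF$ of finite left Haar measure. For compact $\cF$ one obtains the \emph{uniform} approximate lattices of Bj\"orklund and Hartnick \cite{BH1}. The basic examples are lattices and Meyer's model sets.

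The enveloping group is often much larger than $\Lambda$, and it is not determined by the way in which elements of $\Lambda$ multiply with each other. The maps which belong to $\Lambda$ itself are those which respect only short products. The following notion from \cite[\S1.4]{BH2} asks for very little.

\begin{definition}
Let $(\Lambda,\Lambda^\infty)$ be an approximate group and $\Delta$ a group. A map $\varphi:\Lambda^\infty\to\Delta$ is a \emph{$2$-Freiman quasimorphism} if
\[
\{\varphi(h)^{-1}\varphi(g)^{-1}\varphi(gh)\mid g,h\in\Lambda\}
\]
is finite. Its \emph{graph} is $\Gr(\varphi):=\{(\lambda,\varphi(\lambda))\mid\lambda\in\Lambda\}$.
\end{definition}

Such a map need not be close to a homomorphism, even if the displayed set is trivial.

\begin{example}\label{ExBohr}
Let $\alpha$ be irrational, let $\Lambda:=\{n\in\Z\mid{\rm dist}(n\alpha,\Z)\le1/8\}$, and let $\varphi(n)$ be the integer nearest to $n\alpha$. Then $\varphi(g+h)=\varphi(g)+\varphi(h)$ for $g,h\in\Lambda$. Since $\Gr(\varphi)$ has irrational slope, it does not stay at bounded distance from the graph of any homomorphism from a subgroup of $\Z$ to $\Z$.
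\end{example}

\subsection{Kazhdan- and Haagerup-type properties}
Let $1<p<\infty$, let $E$ be a separable real $L^p$-space, and let $O(E)$ be its group of linear isometries. A \emph{wq-cocycle} on a lcsc group $G$ is a locally bounded Borel map $b:G\to E$ such that, for some Borel map $\pi:G\to O(E)$, the quantity
\begin{equation}\label{Defect}
\|b(gh)-b(g)-\pi(g)b(h)\|
\end{equation}
is bounded on $G\times G$. The group $G$ has Ozawa's \emph{Property (TTT)} if all its wq-cocycles with values in Hilbert spaces are bounded, and it is \emph{a-TTT-menable} if one of them is proper \cite{Oz}. Bj\"orklund and Hartnick \cite{BH2} introduced two versions of these notions for approximate groups.

\begin{definition}
Let $(\Lambda,\Lambda^\infty)$ be an approximate group.
\begin{enumerate}[(i)]
\item It has \emph{Property (FFF$L^p$)} if every $L^p$-valued wq-cocycle on $\Lambda^\infty$ is bounded on $\Lambda$. It is \emph{a-FFF$L^p$-menable} if one of them is proper on $\Lambda$.
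\item A \emph{$2$-Freiman wq-cocycle} is a map $b:\Lambda^\infty\to E$ for which \eqref{Defect} is only required to be bounded on $\Lambda\times\Lambda$. Using these maps in (i) defines \emph{Property (FFFF$L^p$)} and \emph{a-FFFF$L^p$-menability}.
\end{enumerate}
For $p=2$ one writes $H$ in place of $L^2$.
\end{definition}

The purpose of (ii) is that a $2$-Freiman quasimorphism from an approximate group with (FFFF$L^p$) to an a-FFFF$L^p$-menable one takes finitely many values on $\Lambda$. However, the results of \cite{BH2} only concern cocycles on the whole enveloping group. This leaves the following questions. The second and third are, respectively, a case of Problem 1.5 and the first part of Problem 1.17 in \cite{BH2}.

\begin{problem}\label{MainProblem}
\begin{enumerate}[(i)]
\item What are the $2$-Freiman quasimorphisms of an approximate lattice?
\item How are the above properties of an approximate lattice related to those of the ambient group?
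\item Which approximate groups have Property (FFFF$L^p$)?
\end{enumerate}
\end{problem}

\subsection{Main results}
Our first theorem holds for all approximate groups and all targets. It says that central extensions, like the extension $\Z^2\to\Z$ behind Example \ref{ExBohr}, account for the whole difference between $2$-Freiman quasimorphisms and homomorphisms. It is proved in Section \ref{SecStructure}.

\begin{theorem}\label{ThmStructure}
Let $(\Lambda,\Lambda^\infty)$ be an approximate group and $\varphi:\Lambda^\infty\to\Delta$ a $2$-Freiman quasimorphism. Then $\Gr(\varphi)$ is commensurable with an approximate subgroup $\Xi\subset\Lambda^\infty\times\Delta$ such that the kernel of the projection $\Xi^\infty\to\Lambda^\infty$ is finitely generated and central in $\Xi^\infty$.
\end{theorem}

Thus, up to a finite error, $\varphi$ is a section of a central extension followed by the homomorphism $\Xi^\infty\to\Delta$.

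Now let $G$ be the group of real points of a simply connected, isotropic, almost $\R$-simple algebraic group, and let $\Lambda\subset G$ be an approximate lattice. Hrushovski's arithmeticity theorem \cite[\S7]{Hr} provides a product $H$ of finitely many (possibly zero) groups of the same kind, a torsion-free irreducible lattice $\Gamma<G\times H$ and a compact identity neighbourhood $W\subset H$, such that $\Lambda$ is commensurable with the model set
\begin{equation}\label{ModelSet}
\Sigma:=\{\gamma_G\mid(\gamma_G,\gamma_H)\in\Gamma,\ \gamma_H\in W\}.
\end{equation}
We identify $\Gamma$ with its projection to $G$. The next theorem is proved in Section \ref{SecSuper}.

\begin{theorem}\label{ThmSuper}
Let $G$, $\Lambda$ and $\Gamma$ be as above. If $G$ has real rank one, assume that $\Lambda$ is not commensurable with a lattice of $G$. Let $\varphi:\Lambda^\infty\to\Delta$ be a $2$-Freiman quasimorphism into an arbitrary group.
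\begin{enumerate}[(i)]
\item Either $\varphi(\Lambda)$ is finite, or the fibres of $\varphi|_\Lambda$ have bounded cardinality and $\Delta$ contains a central extension of a finite index subgroup of $\Gamma$.
\item If $\Delta=\GL_d(\R)$, then $\Gr(\varphi)$ is covered by finitely many right translates of the graph of a homomorphism $\Gamma_0\to\Delta$, where $\Gamma_0$ has finite index in $\Gamma$. Moreover, there is a continuous representation $\theta:G\to\GL_d(\R)$ such that $\{\theta(\lambda)^{-1}\varphi(\lambda)\mid\lambda\in\Lambda\}$ is relatively compact.
\end{enumerate}
\end{theorem}

Part (i) extends Margulis' normal subgroup theorem. It shows for instance that $\varphi(\Lambda)$ is finite if $\Delta$ is amenable or a torsion group. Part (ii) extends his superrigidity theorem. Rank one lattices have to be excluded, since the normal subgroup theorem fails for them. On the other hand, the theorem applies to quasicrystals in the hyperbolic plane, such as the set of matrices in $\SL_2(\Z[\sqrt2])$ whose Galois conjugate has norm at most $2$.

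\begin{remark}
When $\Lambda$ is a group, Theorem \ref{ThmStructure} is essentially the theorem of Fujiwara and Kapovich \cite{FK}. Quasimorphisms of groups into real algebraic groups are described in \cite{DFHM}, and local morphisms of approximate groups are studied in \cite{CHT}. Superrigidity for \emph{homomorphisms of $\Lambda^\infty$} was proved by Machado \cite{Ma1} for strong approximate lattices in higher rank. Our proofs use Hrushovski's quasi-model theorem, the theorems of Margulis for $\Gamma$, and a vanishing theorem of Machado \cite{Ma2}.
\end{remark}

For the properties with Hilbert space coefficients, we answer Problem \ref{MainProblem}(ii) without any restriction on $G$ or $\Lambda$. The proof is given in Section \ref{SecAnalytic}.

\begin{theorem}\label{ThmAnalytic}
Let $\Lambda$ be an approximate lattice in a lcsc group $G$. The following are equivalent:
\begin{enumerate}
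\item $G$ has Property (TTT).
\item $(\Lambda,\Lambda^\infty)$ has Property (FFF$H$).
\item $(\Lambda,\Lambda^\infty)$ has Property (FFFF$H$).
\end{enumerate}
Likewise, a-TTT-menability of $G$, a-FFF$H$-menability of $(\Lambda,\Lambda^\infty)$ and a-FFFF$H$-menability of $(\Lambda,\Lambda^\infty)$ are equivalent.
\end{theorem}

The same method yields the examples requested in \cite{BH2}, for all exponents.

\begin{theorem}\label{ThmLp}
Let $\Lambda$ be an approximate lattice in a connected simple Lie group $G$ with finite centre and real rank at least two. Then $(\Lambda,\Lambda^\infty)$ has Property (FFFF$L^p$) for $1<p\le2$. If there is a non-trivial continuous homomorphism $\SL_4(\R)\to G$, then it has Property (FFFF$L^p$) for all $p\in(1,\infty)$.
\end{theorem}

A fortiori, Freiman cocycles of every higher order are bounded on these approximate lattices.

\begin{remark}
In \cite{BH2} the equivalence of (1) and (2) is proved for uniform model sets and for certain Meyer sets. Its Haagerup-type counterpart is proved there for uniform approximate lattices contained in one whose hull carries an invariant probability measure. Such a measure need not exist \cite{Hr,Ma3,BH3}. For lattices the equivalence of (1) and (2) is due to Ozawa \cite{Oz} in the uniform case and to Dumas \cite{Du} in general. Dumas also proved Property (TTT) for higher rank simple Lie groups with finite centre, and we rely on this. We make no claim about the inheritance of Property (T) itself, nor about exponents $p>2$ for groups such as $\SL_3(\R)$.
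\end{remark}

\subsection{On the method of proof}
There are two obstacles. The first is that the Freiman condition says nothing about products of three elements. For finite sets one would gain control of longer products by counting, but a general approximate group carries no invariant measure to count with. We use instead a finite patch of $\Lambda$ which is saturated, in the sense that nothing outside it can produce a new product nearby. The idea is akin to the magic words of symbolic dynamics \cite[\S9.1]{LM}. It turns every Freiman map into an approximately equivariant one, which we call a quasi-orbit.

The second obstacle is that cocycle induction needs an invariant measure on the hull. We show that every approximate lattice admits probability measures on $G$ which are \emph{almost} right-invariant modulo a fixed power of $\Lambda$. This suffices to induce bounded Hilbert-valued functions with a small error, and no integrability condition arises. To return from $G$ to $\Lambda$ we insert a prescribed jump into a random walk. This step plays the role which Ozawa's Theorem C plays in \cite{BH2}.

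\tableofcontents

\section{Approximate groups and Freiman pairs}

\subsection{Basic notions}
If $\Lambda$ is an approximate subgroup, then all powers $\Lambda^k$ are commensurable with $\Lambda$. Hence a symmetric subset of $\Lambda^k$ which contains the identity and is commensurable with $\Lambda$ is again an approximate subgroup. We will use the following standard consequence repeatedly.

\begin{lemma}\label{LemRestrict}
Let $\Xi$ be an approximate subgroup and $\Theta$ a subgroup of the same group. If $\Xi$ is covered by finitely many cosets of $\Theta$, then $\Xi^2\cap\Theta$ is an approximate subgroup commensurable with $\Xi$.
\end{lemma}

\begin{proof}
By symmetry we may use right cosets. If $x,y\in\Xi$ lie in the same right coset, then $x\in(\Xi^2\cap\Theta)y$. Hence $\Xi\subset(\Xi^2\cap\Theta)F$ with $F$ finite.
\end{proof}

For the rest of this section, $\Lambda$ is a closed and discrete approximate subgroup of a lcsc group $G$. We allow $G$ to be the discrete group $\Lambda^\infty$. We fix a proper left-invariant metric $d$ defining the topology of $G$. Every $\Lambda^k$ meets each ball in a finite set. We write $|x|:=d(x,\Lambda)$ and choose a Borel map $r:G\to\Lambda$ with $d(x,r(x))=|x|$. Since $\Lambda^3$ is commensurable with $\Lambda$, there is a constant $c$ such that
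\begin{equation}\label{Height}
|\lambda x|\le|x|+c\qquad(\lambda\in\Lambda^2,\ x\in G).
\end{equation}

Let $(X,d_X)$ be a metric space and let $\cI$ be a group of isometries of $X$.

\begin{definition}
A \emph{Freiman pair} consists of maps $\rho:\Lambda\to\cI$ and $b:\Lambda^2\to X$ such that
\[
D:=\sup_{g,h\in\Lambda}d_X(b(gh),\rho(g)b(h))<\infty.
\]
\end{definition}

A $2$-Freiman wq-cocycle gives a Freiman pair, with $\rho(g)v:=\pi(g)v+b(g)$. So does a $2$-Freiman quasimorphism $\varphi$ into a countable group $\Delta$. In that case $X=\Delta$ carries a proper left-invariant metric, $\cI=\Delta$ acts by left translations, and $\rho=b=\varphi$.

\begin{definition}
A Borel map $\sigma:G\to X$ is a \emph{quasi-orbit} of $\Lambda$ if there is a non-decreasing function $C:[0,\infty)\to[0,\infty)$ with the following properties.
\begin{enumerate}[(Q1)]
\item $d_X(\sigma(x),\sigma(y))\le C(|x|+d(x,y))$ for all $x,y\in G$.
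\item For every $\lambda\in\Lambda$ and every finite $A\subset G$ there is $\iota\in\cI$ such that $d_X(\sigma(\lambda x),\iota\sigma(x))\le C(|x|)$ for all $x\in A$.
\end{enumerate}
\end{definition}

By iteration and \eqref{Height}, for every $\lambda\in\Lambda^l$ and every finite $A\subset G$ there is $\iota\in\cI$ with
\begin{equation}\label{Iterated}
d_X(\sigma(\lambda x),\iota\sigma(x))\le l\,C(|x|+lc)\qquad(x\in A).
\end{equation}
All our results depend on the following theorem.

\begin{theorem}\label{ThmOrbit}
Let $(\rho,b)$ be a Freiman pair. Then $\sigma:=b\circ r$ is a quasi-orbit of an approximate subgroup $\Lambda_0\subset\Lambda^2$ which is commensurable with $\Lambda$.
\end{theorem}

\subsection{A saturated patch}
Fix finite sets $F,F'\subset\Lambda^\infty$ with $\Lambda^2\subset\Lambda F$ and $\Lambda^4\subset\Lambda F'$.

\begin{lemma}\label{LemPatch}
There are sets $e\in Q\subset P\subset\Lambda^2$ and $S\subset\Lambda^\infty$, with $Q$ and $S$ finite, such that $P_Q:=\{q\in P\mid qQ\subset P\}$ satisfies the following.
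\begin{enumerate}[(i)]
\item For every finite $P_0\subset P$ there is $g\in\Lambda$ with $gP_0\subset\Lambda$.
\item $\Lambda^3\subset P_QS$.
\item $q^{-1}P\Lambda\cap F^{-1}\subset Q\Lambda$ for every $q\in P_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_0$ be the closure of $\{g^{-1}\Lambda\mid g\in\Lambda\}$ in the compact space of subsets of $\Lambda^\infty$. Every $P\in Y_0$ satisfies (i), as well as $e\in P\subset\Lambda^2$ and $\Lambda^3\subset PF'$. Call a set $Y\subset Y_0$ invariant if $p^{-1}P\in Y$ whenever $p\in P\in Y$. The set $Y_0$ is invariant: if $g_i^{-1}\Lambda\to P$ and $p\in P$, then eventually $g_ip\in\Lambda$, and $(g_ip)^{-1}\Lambda\to p^{-1}P$. By Zorn's lemma there is a minimal non-empty closed invariant set $Y\subset Y_0$.

Choose $P\in Y$ for which the finite set $P\Lambda\cap F^{-1}$ has maximal cardinality. Then choose a finite set $Q$ with $e\in Q\subset P$ and $Q\Lambda\cap F^{-1}=P\Lambda\cap F^{-1}$. If $q\in P_Q$, then $q^{-1}P$ belongs to $Y$ and contains $Q$. By maximality $q^{-1}P\Lambda\cap F^{-1}=Q\Lambda\cap F^{-1}$, which gives (iii).

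The members of $Y$ containing no left translate of $Q$ form a closed invariant set. It does not contain $P$, so it is empty. By compactness there is a finite set $S_0$ such that every member of $Y$ contains $sQ$ for some $s\in S_0$. Applying this to $p^{-1}P$ for $p\in P$ shows that $P\subset P_QS_0^{-1}$. Hence (ii) holds with $S:=S_0^{-1}F'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmOrbit}]
Let $P,Q,S$ be as in the lemma and put $\Lambda_0:=P^{-1}P$. By (i) we have $P\subset\Lambda_0\subset\Lambda^2$. By (ii), $\Lambda_0$ is commensurable with $\Lambda$, so it is an approximate subgroup. The functions $d(\cdot,\Lambda)$ and $d(\cdot,\Lambda_0)$ differ by a bounded amount, so we may use the former in (Q1) and (Q2).

For $g,h\in\Lambda$, applying the isometry $\rho(g^{-1})$ gives
\[
d_X(b(g),b(h))\le d_X(b(e),b(g^{-1}h))+2D.
\]
Since $d(r(x),r(y))\le2|x|+2d(x,y)$ and $\Lambda^2$ meets balls in finite sets, (Q1) follows.

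Now fix $p\in P$ and $x\in G$. Since $p\,r(x)\in\Lambda^3$, there is $q\in P_Q$ with $p\,r(x)\in qS$. Since $p^{-1}q\in\Lambda^2$, we can write $p^{-1}q=hf$ with $h\in\Lambda$ and $f\in F$. Then $f^{-1}=q^{-1}ph$ lies in $q^{-1}P\Lambda\cap F^{-1}$. By (iii) we have $f^{-1}=ah'$ with $a\in Q$ and $h'\in\Lambda$. Thus
\[
ph=(qa)h',\qquad qa\in P.
\]
Here $h'$ lies in the finite set $Q^{-1}F^{-1}$. The distances $d(h,x)=d(qf^{-1},px)$ and $d(qa,px)$ exceed $|x|$ by at most a constant.

Let $g\in\Lambda$ be such that $gp,\,gqa\in\Lambda$. Write $\approx$ for an error which is bounded in terms of $|x|$ alone. Then
\begin{align*}
\rho(gp)\sigma(x)&\approx\rho(gp)b(h)\approx b(gph)=b(gqah')\approx\rho(gqa)b(h')\\
&\approx\rho(gqa)b(e)\approx b(gqa)\approx\sigma(gpx).
\end{align*}
By (i), a single $g$ serves any finite number of pairs $(p,x)$.

Finally, let $\lambda=p_1^{-1}p_2\in\Lambda_0$ with $p_1,p_2\in P$, and let $A\subset G$ be finite. Choose $g$ which serves $(p_2,x)$ and $(p_1,\lambda x)$ for all $x\in A$. Using \eqref{Height} we obtain
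\[
\rho(gp_1)\sigma(\lambda x)\approx\sigma(gp_2x)\approx\rho(gp_2)\sigma(x)\qquad(x\in A).
\]
This is (Q2) with $\iota:=\rho(gp_1)^{-1}\rho(gp_2)$.
\end{proof}

\section{Structure theory of Freiman quasimorphisms}\label{SecStructure}

\subsection{The graph}
Let $\varphi$ be as in Theorem \ref{ThmStructure}. Replacing $\Delta$ by the group generated by the image of $\varphi$, we may assume that $\Delta$ is countable.

\begin{proposition}\label{PropGraph}
The set $\Gr(\varphi)$ is commensurable with an approximate subgroup $\Xi$ of $\Lambda^\infty\times\Delta$. For every $k$ the set $\Xi^k\cap(\{e\}\times\Delta)$ is finite.
\end{proposition}

\begin{proof}
Apply Theorem \ref{ThmOrbit} with $G=\Lambda^\infty$ and $X=\cI=\Delta$. For $\lambda\in\Lambda_0$, only finitely many $\iota\in\Delta$ satisfy the inequality in (Q2) at $x=e$. Hence one of them, say $\psi(\lambda)$, satisfies it for all $x$. Put
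\[
\Xi:=\{(\lambda,\psi(\lambda))^{\pm1}\mid\lambda\in\Lambda_0\}\cup\{(e,e)\}.
\]
Every $(\lambda,\delta)\in\Xi$ satisfies $d_X(\sigma(\lambda x),\delta\sigma(x))\le C(|x|+c)$ for all $x$. Hence for $(\gamma,\delta)\in\Xi^k$, both $d(\gamma,r(\gamma))$ and $d_X(\varphi(r(\gamma)),\delta\sigma(e))$ are bounded in terms of $k$. This means that $\Xi^k\subset\Gr(\varphi)F_k$ with $F_k$ finite, which implies the second assertion.

Conversely, every $\lambda\in\Lambda$ is at bounded distance from some $\lambda_0\in\Lambda_0$. By (Q1) and (Q2), $\varphi(\lambda)=\sigma(\lambda)$ is then at bounded distance from $\psi(\lambda_0)$. Thus $\Gr(\varphi)\subset\Xi F_0$ with $F_0$ finite. In particular $\Xi^2\subset\Xi F_0F_2$.
\end{proof}

\subsection{The kernel}
It remains to control the kernel of $\Xi^\infty\to\Lambda^\infty$. This is done by the following result.

\begin{proposition}\label{PropFG}
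Let $(\Xi,\Xi^\infty)$ be an approximate group, and let $N$ be a normal subgroup of $\Xi^\infty$ which meets $\Xi^2$ in a finite set. Then there is a subgroup $\Theta<\Xi^\infty$, finitely many cosets of which cover $\Xi$, such that $N\cap\Theta$ is finitely generated.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{ThmStructure} modulo Proposition \ref{PropFG}]
Let $\Xi$ be as in Proposition \ref{PropGraph} and put $N:=\Xi^\infty\cap(\{e\}\times\Delta)$. Let $\Theta$ be given by Proposition \ref{PropFG}.

If $n\in N\cap\Xi^k$, then its conjugates by elements of $\Xi$ lie in the finite set $N\cap\Xi^{k+2}$. Hence $\Xi$ is covered by finitely many cosets of the centralizer of $n$. Applying this to finitely many generators of $N\cap\Theta$, we see that $\Xi$ is covered by finitely many cosets of the centralizer $\Theta'$ of $N\cap\Theta$ in $\Theta$.

By Lemma \ref{LemRestrict} we may replace $\Xi$ by $\Xi^2\cap\Theta'$. The new kernel $N$ is then central. Now apply Proposition \ref{PropFG} and Lemma \ref{LemRestrict} once more. The resulting kernel is a subgroup of a finitely generated central subgroup, so it is finitely generated and central.
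\end{proof}

For the proposition we need Hrushovski's quasi-model theorem. The following form is contained in \cite[Thms.\ 4.2 and 5.16]{Hr}; see also \cite[Thm.\ 2.9]{Ma2}.

\begin{theorem}[Hrushovski]\label{ThmHr}
Let $(\Xi,\Xi^\infty)$ be an approximate group. There exist a subgroup $\Theta_0<\Xi^\infty$, finitely many cosets of which cover $\Xi$, a locally compact group $H$, and a map $f:\Theta_0\to H$ with the following properties.
\begin{enumerate}[(i)]
\item $H$ has a closed normal subgroup $A\cong\R^d$, and conjugation by $H$ preserves a Euclidean norm on $A$.
\item There is a compact set $K\subset A$ with $f(xy)\in Kf(x)f(y)$ for all $x,y\in\Theta_0$.
\item $f(\Xi^2\cap\Theta_0)$ is relatively compact, and the preimage of each compact set is covered by finitely many translates of $\Xi$.\qed
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Proposition \ref{PropFG}]
The map $f$ induces a homomorphism $\tau:\Theta_0\to H/A$. By the Gleason--Yamabe theorem, $\overline{\tau(\Theta_0)}$ has an open subgroup $L$ whose quotient by a compact normal subgroup is a connected Lie group. Put $\Theta:=\tau^{-1}(L)$. By (iii) and Lemma \ref{LemRestrict}, finitely many cosets of $\Theta$ cover $\Xi$.

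Let $N_1:=N\cap\Theta$ and $M:=\overline{\tau(N_1)}$. Then $M$ is a closed normal subgroup of $L$. It is compactly generated, because discrete normal subgroups of connected Lie groups are finitely generated. Let $O$ be a relatively compact open identity neighbourhood in $M$ which generates $M$, and put $B:=N_1\cap\tau^{-1}(O)$. The image of $\langle B\rangle$ is dense in $M$. So for $x\in N_1$ there is $y\in\langle B\rangle$ with $y^{-1}x\in B$, and therefore $B$ generates $N_1$.

Choose a compact set $W\subset H$ whose image in $H/A$ contains $O$. For $x\in B$ write $f(x)=a(x)w(x)$ with $a(x)\in A$ and $w(x)\in W$. Suppose that $x$, $y$ and $z=x^{-1}y$ all lie in $B$. Writing $A$ additively, (ii) gives
\[
a(y)-a(x)-w(x)a(z)w(x)^{-1}\in K+(A\cap W^2W^{-1}).
\]
By (i) there is therefore a constant $c_1$ with
\begin{equation}\label{Short}
\|a(x^{-1}y)\|\le\|a(y)-a(x)\|+c_1.
\end{equation}
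Every translate of $\Xi$ meets $N$ in a finite set. So by (iii), the set $\{x\in B\mid\|a(x)\|\le R\}$ is finite for every $R$.

We conclude with Gromov's short basis argument \cite{Gr}. Assume that $N_1$ is not finitely generated. Choose $x_1,x_2,\dots\in B$ inductively, with $\|a(x_j)\|$ minimal subject to $x_j\notin\langle x_1,\dots,x_{j-1}\rangle$. The norms of the vectors $a_j:=a(x_j)$ are non-decreasing and tend to infinity. By compactness of $\overline O$ and of the unit sphere, there are $i<j$ with
\[
\|a_i\|>2c_1,\qquad\tau(x_i^{-1}x_j)\in O,\qquad\Big\|\frac{a_i}{\|a_i\|}-\frac{a_j}{\|a_j\|}\Big\|\le\frac12.
\]
Then $\|a_j-a_i\|\le\|a_j\|-\frac12\|a_i\|$, so \eqref{Short} gives $\|a(x_i^{-1}x_j)\|<\|a_j\|$. But $x_i^{-1}x_j$ lies in $B\setminus\langle x_1,\dots,x_{j-1}\rangle$. This contradicts the choice of $x_j$.
\end{proof}

\section{Superrigidity}\label{SecSuper}

\subsection{Classical input and a vanishing theorem}
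In this section $G,H,\Gamma,\Lambda$ and $\varphi$ are as in Theorem \ref{ThmSuper}. By hypothesis $G\times H$ has real rank at least two. Every finite index subgroup $\Gamma'<\Gamma$ is thus finitely generated and has the following properties, by theorems of Margulis; see \cite[Chs.\ IV and IX]{Mar} and \cite[\S\S16.1, 17.1]{WM}.
\begin{enumerate}[(M1)]
\item Every non-trivial normal subgroup of $\Gamma'$ has finite index. (Recall that $\Gamma$ is torsion-free.)
\item For every representation $\psi:\Gamma'\to\GL_d(\R)$, the Zariski closure of $\psi(\Gamma')$ has semisimple identity component.
\item On a finite index subgroup, $\psi$ is the product of a continuous representation of $G\times H$ and a commuting representation with relatively compact image.
\end{enumerate}

\begin{lemma}\label{LemGenerate}
Let $\Lambda'\subset\Gamma$ be an approximate subgroup commensurable with $\Lambda$.
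\begin{enumerate}[(i)]
\item The group $\Gamma':=\langle\Lambda'\rangle$ has finite index in $\Gamma$.
\item Let $q:\Gamma'\to\R$ be such that $q(gh)-q(g)-q(h)$ is bounded on $\Lambda'^m\times\Lambda'^m$ for every $m$. Then $q$ is bounded on $\Lambda'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is the argument of \cite[App.\ A]{BH2}. The set $\Sigma$ in \eqref{ModelSet} satisfies $\Sigma\subset\Lambda'F$ with $F\subset\Gamma$ finite. Its projection to $H$ is dense in the interior of $W$. So the closure of the projection of $\Lambda'$ has non-empty interior. As $H$ is connected, $\Gamma'$ projects densely to $H$. Hence $\Gamma=\Gamma'\Sigma\subset\Gamma'F$.

(ii) Machado's vanishing theorem \cite[Thm.\ 1.3]{Ma2}, with trivial coefficients $\R$, asserts this for every approximate lattice in a semisimple linear group whose image in no rank one factor is contained in a lattice. The set $\Lambda'$ is an approximate lattice in $G$. If $G$ has rank one, then $H$ is non-trivial, so $\Gamma'$ is dense in $G$ by (i). Thus the theorem applies.
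\end{proof}

If $G$ has higher rank, then (ii) also follows from Theorem \ref{ThmLp}.

\subsection{Proof of Theorem \ref{ThmSuper}}
Let $\Xi$ be given by Theorem \ref{ThmStructure}, and let $\pr$ denote the projection $G\times\Delta\to G$. By Lemma \ref{LemRestrict} we may assume that $\Xi\subset\Gamma\times\Delta$. Put $\Theta:=\Xi^\infty$ and $Z:=\Theta\cap(\{e\}\times\Delta)$. Then $Z$ is finitely generated and central in $\Theta$. By Lemma \ref{LemGenerate}, $\pr(\Theta)$ has finite index in $\Gamma$.

\begin{lemma}\label{LemSplit}
Let $\Theta_0<\Theta$ be a subgroup such that $\Theta_0\cap Z$ is trivial and $\pr(\Theta_0)$ has finite index in $\Gamma$. Then $\Gr(\varphi)\subset\Theta_0F$ for a finite set $F$.
\end{lemma}

\begin{proof}
The subgroup $\Theta_0Z\cong\Theta_0\times Z$ has finite index in $\Theta$. So $\Xi':=\Xi^2\cap\Theta_0Z$ is an approximate subgroup commensurable with $\Gr(\varphi)$. Let $\zeta:\Theta_0Z\to Z$ be the projection. It suffices to show that $\zeta(\Xi')$ is finite. Since $Z$ is finitely generated abelian, it is enough to show that $\chi\circ\zeta$ is bounded on $\Xi'$ for each homomorphism $\chi:Z\to\R$.

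Put $\Lambda':=\pr(\Xi')$. Choose a section $s$ of $\pr$ over $\langle\Lambda'\rangle$ with $s(\Lambda'^m)\subset\Xi'^m$ for all $m$. For $g,h\in\Lambda'^m$, the element $s(gh)s(h)^{-1}s(g)^{-1}$ lies in the finite set $\Xi'^{4m}\cap Z$. By Lemma \ref{LemGenerate}(ii), $\chi\circ\zeta\circ s$ is bounded on $\Lambda'$. As $\Xi'\subset s(\Lambda')(\Xi'^2\cap Z)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSuper}]
(i) Let $K:=\Theta\cap(\Gamma\times\{e\})$. Its projection is normal in $\pr(\Theta)$, so by (M1) it is trivial or of finite index. In the second case Lemma \ref{LemSplit} applies to $\Theta_0=K$, and shows that $\varphi(\Lambda)$ is finite. In the first case $\Theta$ embeds into $\Delta$. Since $\Gr(\varphi)\subset\Theta F$ with $F$ finite, the fibres of $\varphi|_\Lambda$ then have at most $|F|$ elements.

(ii) We construct a subgroup $\Theta_0$ as in Lemma \ref{LemSplit}. If $K$ is non-trivial we take $\Theta_0:=K$. Otherwise $\Theta$ is a finitely generated subgroup of $\GL_d(\R)$. Let $\Theta'$ be a torsion-free finite index subgroup whose Zariski closure $J$ is connected, and let $Z(J)$ be the centre of $J$.

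The map $\Theta'\to J/Z(J)$ factors through $\pr(\Theta')$, so $J/Z(J)$ is semisimple by (M2). Hence $[J,J]$ is semisimple and meets $Z(J)$ in a finite group. Therefore $\Theta_0:=[\Theta',\Theta']$ meets $Z$ trivially. Its projection has finite index by (M1).

Thus $\Theta_0$ is the graph of a homomorphism $\psi:\Gamma_0\to\GL_d(\R)$, and $\Gr(\varphi)\subset\Theta_0F$. After shrinking $\Gamma_0$ and enlarging $F$, we may assume that $\psi$ is a product as in (M3). Let $\theta$ be the restriction to $G$ of its continuous factor.

For $\lambda\in\Lambda$ we have $\lambda=\gamma f_1$ and $\varphi(\lambda)=\psi(\gamma)f_2$, with $\gamma\in\Gamma_0$ and $(f_1,f_2)\in F$. The elements $\gamma$ which occur lie in finitely many right $\Gamma$-translates of $\Sigma$. So their $H$-components are bounded, and $\theta(\gamma)^{-1}\psi(\gamma)$ stays in a compact set. The same then holds for $\theta(\lambda)^{-1}\varphi(\lambda)=\theta(f_1)^{-1}\theta(\gamma)^{-1}\psi(\gamma)f_2$.
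\end{proof}

\section{Induction without an invariant measure}

\subsection{An invariant mean}
From now on $\Lambda$ is an approximate lattice in an arbitrary lcsc group $G$ with left Haar measure $\mu$. Fix $\cF$ with $\Lambda\cF=G$ and $\mu(\cF)<\infty$, and a Borel map $\kappa:G\to\cF$ with $x\in\Lambda\kappa(x)$. Fix a compact identity neighbourhood $V$ with $VV^{-1}\cap\Lambda^2=\{e\}$.

The map $\kappa$ is piecewise a left translation, and it is injective on every set $Vg$. Thus $\mu(Vg)\le\mu(\cF)$ for all $g$, which forces $G$ to be unimodular. Let $m_g$ be the normalized restriction of $\mu$ to $Vg$. It is the image of $m_e$ under right multiplication by $g$, and
\begin{equation}\label{Fold}
\kappa_*m_g\le\mu(V)^{-1}\mu|_\cF\qquad(g\in G).
\end{equation}
Since $|x|\le d(\kappa(x),e)$, it follows that
\begin{equation}\label{NoEscape}
\lim_{R\to\infty}\ \sup_{g\in G}\ m_g\{x\mid|x|>R\}=0.
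\end{equation}

Fix a non-principal ultrafilter on $\N$. All limits in the variable $k$ are taken along it, and ``most $k$'' refers to a member of it.

A sequence $(B_k)$ of Borel subsets of $G$ is \emph{negligible} if $\sup_gm_g(B_k)\to0$. Finite unions of negligible sequences are negligible, and so is $(B_kg_k)$ for every sequence $(g_k)$. Compact sets are covered by finitely many sets $Vg$, so negligibility implies $\mu(B_k\cap\cF)\to0$. We say that a sequence of functions tends to zero \emph{essentially} if it does so uniformly outside a negligible sequence.

Let $\cA$ be the space of uniformly bounded sequences $h=(h_k)$ of real Borel functions on $G$ for which there is a negligible sequence $(B_k)$ such that, for every $l$,
\[
\sup\{|h_k(\lambda x)-h_k(x)|\mid\lambda\in\Lambda^l,\ x\notin B_k,\ \lambda x\notin B_k\}\longrightarrow0.
\]
With the supremum norm, $\cA$ is a unital normed algebra and a vector lattice. The group $G^\N$ acts on it by $(g\cdot h)_k(x):=h_k(xg_k)$.

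We call $\nu=(\nu_k)$ \emph{admissible} if it is a finite convex combination of sequences $(m_{g_k})$, with coefficients independent of $k$. It defines a mean $\omega_\nu(h):=\lim_k\int h_k\,d\nu_k$ on $\cA$.

\begin{proposition}\label{PropMean}
There is a $G^\N$-invariant mean $\omega$ on $\cA$ with the following properties.
\begin{enumerate}[(i)]
\item For every $\eps>0$ there is an admissible $\nu$ with $\|\omega-\omega_\nu\|<\eps$.
\item A non-negative $h\in\cA$ satisfies $\omega(h)=0$ if and only if $h_k\to0$ essentially.
\end{enumerate}
\end{proposition}

\begin{proof}
The means $\omega_\nu$ form the convex hull of a single $G^\N$-orbit in $\cA^*$. Let $\mathcal C$ be its norm closure. For $h\in\cA$, the definition of $\cA$ and \eqref{Fold} show that $\sup_g\int|h_k-h_k\circ\kappa|\,dm_g\to0$. Hence
\[
0\le\omega_\nu(h)\le\mu(V)^{-1}\lim_k\int_\cF h_k\,d\mu\qquad(h\ge0).
\]
The completion of $\cA$ is an algebra of continuous functions on a compact space, so order intervals in $\cA^*$ are weakly compact. Thus $\mathcal C$ is weakly compact. By the Ryll-Nardzewski theorem it contains a fixed point $\omega$, and (i) holds.

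The ``if'' part of (ii) follows from (i). For the converse, let $I:=\{h\in\cA\mid0\le h\le1,\ \omega(h)=0\}$. This set is invariant and closed under maxima. So $\alpha\mapsto\sup_{h\in I}\alpha(h)$ is an affine, norm-continuous and invariant function on $\mathcal C$. It is therefore constant, and it vanishes at $\omega$. Consequently $\int h_k\,dm_{g_k}\to0$ for every $h\in I$ and every sequence $(g_k)$. That is, $\sup_g\int h_k\,dm_g\to0$. By Markov's inequality, $h_k\to0$ essentially.
\end{proof}

\subsection{Induction of fields}

\begin{definition}
A \emph{field} is a sequence $\xi=(\xi_k)$ of Borel maps from $G$ to the unit ball of a separable Hilbert space $\cH$, for which there is a negligible sequence $(B_k)$ with the following property. For every $l$ there are numbers $\delta_k\to0$ such that, whenever $\lambda\in\Lambda^l$ and $A$ is a finite set with $(A\cup\lambda A)\cap B_k=\emptyset$, some $U\in O(\cH)$ satisfies
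\[
\|\xi_k(\lambda x)-U\xi_k(x)\|\le\delta_k\qquad(x\in A).
\]
\end{definition}

For a field $\xi$ and $g\in G^\N$, the functions $x\mapsto\|\xi_k(xg_k)-\xi_k(x)\|^2$ form an element of $\cA$. We denote it by $\partial_g\xi$.

\begin{proposition}\label{PropInduction}
Let $\xi$ be a field, and let $\nu$ be admissible with $\|\omega-\omega_\nu\|<\eps$. Put $\cK_k:=L^2(\nu_k;\cH)$ and define $\widehat\xi_k:G\to\cK_k$ by $\widehat\xi_k(g)(x):=\xi_k(xg)$. Identify $\cK_k$ with the first summand of $\cK_k\oplus\cK_k$. Then for most $k$ there is a Borel map $\pi_k:G\to O(\cK_k\oplus\cK_k)$ such that
\[
\|\widehat\xi_k(gg')-\pi_k(g)\widehat\xi_k(g')\|^2\le13\eps\qquad(g,g'\in G).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: almost invariance.} We claim that there is $l$ such that for most $k$,
\begin{equation}\label{Hall}
\nu_k(Ag^{-1})\le\nu_k(\Lambda^lA)+3\eps\qquad(g\in G,\ A\subset G\text{ compact}).
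\end{equation}
Otherwise there are $l_k\to\infty$, $g_k$ and $A_k$ which violate \eqref{Hall} for most $k$. Put
\[
h_k:=\frac1{l_k}\sum_{j=1}^{l_k}\mathbf 1_{\Lambda^jA_k}.
\]
Then $|h_k(\lambda x)-h_k(x)|\le l/l_k$ for $\lambda\in\Lambda^l$, so $h\in\cA$. Moreover $\omega_\nu(g\cdot h)-\omega_\nu(h)\ge3\eps$. Since $\omega$ is invariant, the left-hand side is at most $2\eps$. This proves the claim.

\emph{Step 2: coupling.} For a contraction $T$ of a Hilbert space put
\[
c_T(v,w):=\|v\|^2+\|w\|^2-2\langle Tw,v\rangle.
\]
If $T$ is orthogonal, this equals $\|v-Tw\|^2$. For $\lambda\in\Lambda^l$, let $T_\lambda$ be a weak cluster point of the operators $U$ in the definition of a field, as $A$ increases. Then $c_{T_\lambda}(\xi_k(\lambda x),\xi_k(x))\le\delta_k^2$ whenever $x,\lambda x\notin B_k$.

Fix $k$ satisfying \eqref{Hall}, and fix $g\in G$. The set $\mathcal R:=\{(x,y)\mid xgy^{-1}\in\Lambda^l\}$ is closed. By Strassen's marriage theorem \cite[Thm.\ 11]{St}, \eqref{Hall} implies that there is a probability measure $\mathbb P$ on $G\times G$ with both marginals $\nu_k$ and $\mathbb P(\mathcal R)\ge1-3\eps$. Define a contraction $T$ of $\cK_k$ by
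\[
\langle Tf,f'\rangle:=\int_{\mathcal R}\langle T_{xgy^{-1}}f(y),f'(x)\rangle\,d\mathbb P(x,y).
\]
For $g'\in G$, the number $c_T(\widehat\xi_k(gg'),\widehat\xi_k(g'))$ is the $\mathbb P$-integral of
\[
\|\xi_k(xgg')\|^2+\|\xi_k(yg')\|^2-2\cdot\mathbf 1_{\mathcal R}(x,y)\langle T_{xgy^{-1}}\xi_k(yg'),\xi_k(xgg')\rangle.
\]
This integrand is at most $4$. It is at most $\delta_k^2$ if $(x,y)\in\mathcal R$ and $xgg',\,yg'\notin B_k$. So for most $k$, independently of $g$,
\begin{equation}\label{Cost}
\sup_{g'\in G}c_T(\widehat\xi_k(gg'),\widehat\xi_k(g'))\le\delta_k^2+12\eps+8\sup_{a\in G}m_a(B_k)\le13\eps.
\end{equation}

\emph{Step 3: dilation.} The measure $\nu_k$ has a bounded density of compact support, so $\widehat\xi_k$ is continuous. The contractions of $\cK_k$ form a compact metrizable space in the weak operator topology. The pairs $(g,T)$ for which the left-hand side of \eqref{Cost} is at most $13\eps$ form a closed set, with non-empty compact sections over $G$. Hence $T=T(g)$ can be chosen as a Borel function of $g$ \cite[Thm.\ 18.18]{Ke}. The Halmos dilation
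\[
\pi_k(g):=\begin{pmatrix}T&(1-TT^*)^{1/2}\\(1-T^*T)^{1/2}&-T^*\end{pmatrix}
\]
is orthogonal and Borel in $g$. It satisfies $\|v-\pi_k(g)w\|^2=c_T(v,w)$ for $v,w\in\cK_k$.
\end{proof}

\subsection{From fields to wq-cocycles}
Let $L<G$ be a closed subgroup. We say that a field $\xi$ is \emph{flat along $L$} if $\xi_k(xg_k)-\xi_k(x)\to0$ essentially for every \emph{bounded} sequence $(g_k)$ in $L$. Such a field gives rise to wq-cocycles on $L$ by Guichardet's summation device, which is also used in \cite{Oz}.

Put $\eps_n:=16^{-n}/13$, and choose admissible $\nu^{n}$ with $\|\omega-\omega_{\nu^n}\|<\eps_n$.

\begin{proposition}\label{PropSum}
Let $\xi$ be a field which is flat along $L$. There are members $K_1,K_2,\dots$ of the ultrafilter such that, for every choice of $k(n)\in K_n$, there is a Hilbert-valued wq-cocycle $\widehat b$ on $L$ with
\begin{equation}\label{NormFormula}
\|\widehat b(g)\|^2=\sum_{n\ge1}4^n\int\|\xi_{k(n)}(xg)-\xi_{k(n)}(x)\|^2\,d\nu^n_{k(n)}(x).
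\end{equation}
\end{proposition}

\begin{proof}
Fix $n$ and form $\widehat\xi_k$ with respect to $\nu^n$. For every bounded sequence $g$ in $L$ we have $\omega(\partial_g\xi)=0$, and hence $\omega_{\nu^n}(\partial_g\xi)\le4\eps_n$. Apply this to elements $g_k$ maximizing $\|\widehat\xi_k(g)-\widehat\xi_k(e)\|$ on $\{g\in L\mid d(g,e)\le n\}$. Together with Proposition \ref{PropInduction}, this shows that for all $k$ in some member $K_n$ of the ultrafilter,
\begin{align*}
\|\widehat\xi_k(g)-\widehat\xi_k(e)\|&\le4^{-n}&&(g\in L,\ d(g,e)\le n),\\
\|\widehat\xi_k(gg')-\pi_k(g)\widehat\xi_k(g')\|&\le4^{-n}&&(g,g'\in L).
\end{align*}
Write $\eta_n$ and $\varpi_n$ for $\widehat\xi_k$ and $\pi_k$ at $k=k(n)$, and put
\[
\widehat b(g):=\bigoplus_n2^n(\eta_n(g)-\eta_n(e)),\qquad\widehat\pi(g):=\bigoplus_n\varpi_n(g).
\]
By the first inequality the sum converges locally uniformly. By the second, the defect \eqref{Defect} is at most $\sum_n2^{n+1}4^{-n}$.
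\end{proof}

\begin{corollary}\label{CorRigid}
Let $A\subset L$ be a subset on which every Hilbert-valued wq-cocycle of $L$ is bounded. If a field $\xi$ is flat along $L$, then $\xi_k(xg_k)-\xi_k(x)\to0$ essentially for \emph{every} sequence $(g_k)$ in $A$.
\end{corollary}

\begin{proof}
Otherwise $\eta:=\omega(\partial_g\xi)>0$ by Proposition \ref{PropMean}(ii). Choose $k(n)\in K_n$ such that $\int(\partial_g\xi)_k\,d\nu^n_k\ge\eta-5\eps_n$ for $k=k(n)$. Then $\|\widehat b(g_{k(n)})\|^2\ge4^n(\eta-5\eps_n)$ is unbounded in $n$, a contradiction.
\end{proof}

\section{Analytic properties of approximate lattices}\label{SecAnalytic}

Let $b:\Lambda^\infty\to E$ be a $2$-Freiman wq-cocycle with values in an $L^p$-space. By Theorem \ref{ThmOrbit}, $\sigma=b\circ r$ is a quasi-orbit of an approximate lattice $\Lambda_0$ commensurable with $\Lambda$, where $\cI$ is the group of affine isometries of $E$. By (Q1), $b$ is bounded (or proper) on $\Lambda$ if and only if $\sigma$ is bounded (or proper) on $\Lambda_0$. Whenever we work with $\sigma$, we may therefore replace $\Lambda$ by $\Lambda_0$. So from now on $\sigma:G\to E$ is a quasi-orbit of $\Lambda$, and $|\cdot|$ and $r$ refer to this $\Lambda$.

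Put $\sigma_k:=\sigma/k$. Choose $R_k\to\infty$ so slowly that $C(2R_k)/k\to0$. The sets $B_k:=\{x\mid|x|>R_k\}$ form a negligible sequence by \eqref{NoEscape}. From (Q1) and \eqref{Iterated} we obtain:
\begin{enumerate}[(S1)]
\item $\sigma_k(xg_k)-\sigma_k(x)\to0$ essentially, for every bounded sequence $(g_k)$ in $G$.
\item For every $l$ there are $\delta_k\to0$ such that, for $\lambda\in\Lambda^l$ and finite $A\subset G\setminus B_k$, some affine isometry $\iota$ satisfies $\|\sigma_k(\lambda x)-\iota\sigma_k(x)\|\le\delta_k$ on $A$.
\end{enumerate}

If $p\le2$, then by Schoenberg's theorem there is a map $\Exp$ from $E$ to the unit sphere of a separable Hilbert space with
\[
\langle\Exp v,\Exp w\rangle=e^{-\|v-w\|^p}.
\]
It intertwines affine isometries with orthogonal operators. By (S1) and (S2), the sequence $(\Exp\circ\,\sigma_k)$ is a field which is flat along $G$.

\subsection{Preservation of Haagerup-type properties}

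\begin{proof}[Proof of the second part of Theorem \ref{ThmAnalytic}]
A proper wq-cocycle on $G$ restricts to a wq-cocycle on $\Lambda^\infty$ which is proper on $\Lambda$. Every wq-cocycle on $\Lambda^\infty$ is a $2$-Freiman wq-cocycle. So it remains to show that $G$ is a-TTT-menable if $p=2$ and $\sigma$ is proper on $\Lambda$.

Apply Proposition \ref{PropSum} to $(\Exp\circ\,\sigma_k)$ with $L=G$. By (Q1), $\sigma$ is locally bounded, and it is proper on $\{x\mid|x|\le R\}$ for every $R$. Together with \eqref{NoEscape}, this shows that for each fixed $a\in G$ we have $\|\sigma(xg)-\sigma(x)\|\to\infty$ in $m_a$-probability as $g\to\infty$. Hence each integral in \eqref{NormFormula} tends to $2$ as $g\to\infty$, and $\widehat b$ is proper.
\end{proof}

\subsection{Preservation of Kazhdan-type properties, I: Tightness}
Write $D(x,y):=\|\sigma(x)-\sigma(y)\|$. We call a set $A\subset G$ \emph{tight} if
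\[
\lim_{R\to\infty}\ \sup_{a\in G,\ g\in A}\ m_a\{x\mid D(x,xg)>R\}=0.
\]
Compact sets are tight by (Q1) and \eqref{NoEscape}. The product of two tight sets is tight by the triangle inequality.

If $A$ is not tight, there are $g_k\in A$ and $a_k\in G$ with $\inf_km_{a_k}\{x\mid D(x,xg_k)>k\}>0$. Therefore
\begin{equation}\label{TightCriterion}
\begin{gathered}
\text{$A$ is tight provided that $\sigma_k(xg_k)-\sigma_k(x)\to0$ essentially}\\
\text{for every sequence $(g_k)$ in $A$.}
\end{gathered}
\end{equation}

The next result is our substitute for \cite[Thm.\ C]{Oz}.

\begin{proposition}\label{PropTight}
If $G$ is tight, then $\sigma$ is bounded on $\Lambda$.
\end{proposition}

\begin{proof}
Put $\eta:=1/10$. Choose $R$ such that $d(y,e)\le R$ for all $y\in V$, and such that
\[
m_e\{x\mid D(x,xg)>R\}\le\eta,\qquad m_e\{x\mid|xg|>R\}\le\eta\qquad(g\in G).
\]
By \eqref{Iterated} there is a constant $C'$ with
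\begin{equation}\label{AlmostInv}
|D(\gamma x,\gamma y)-D(x,y)|\le C'\qquad(\gamma\in\Lambda^2,\ |x|,|y|\le R).
\end{equation}
Let $\beta$ be a continuous, strictly positive probability density on $G$. Under a probability $\mathbb P$, let $x_0,g_1,g_2,\dots$ be independent, with $x_0$ of law $m_e$ and each $g_t$ of law $\beta\mu$. Put $x_t:=x_0g_1\cdots g_t$.

Fix $\lambda\in\Lambda$. Define $w(x,g):=1$ if $|x|>R$, and
\[
w(x,g):=\frac{\mathbf 1_V\big((r(x)\lambda)^{-1}xg\big)}{\mu(V)\beta(g)}\qquad\text{if }|x|\le R.
\]
In the second case $w(x,\cdot)$ is supported in a compact set independent of $x$. So $w$ is bounded. Moreover $\int w(x,g)\beta(g)\,d\mu(g)=1$ for all $x$. Put $W_t:=w(x_t,g_{t+1})$. The variables $W_t-1$ are bounded martingale differences, so $\frac1n\sum_{t<n}W_t\to1$ in $L^2(\mathbb P)$.

Since $\mathbb P(D(x_0,x_n)>R)\le\eta$ for all $n$, there are $t<n$ such that the probability $\mathbb P':=W_t\mathbb P$ satisfies
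\[
\mathbb P'(D(x_0,x_n)>R)\le2\eta.
\]
Under $\mathbb P'$ only the step from time $t$ to time $t+1$ is modified. Namely, if $|x_t|\le R$, then $x_{t+1}=r(x_t)\lambda y$, where $y$ has law $m_e$ and is independent of the past and of $g':=g_{t+2}\cdots g_n$. Therefore, with $\mathbb P'$-probability at least $1-6\eta>0$, all five numbers
\[
D(x_0,x_n),\qquad D(x_0,x_t),\qquad|x_t|,\qquad D(y,yg'),\qquad|yg'|
\]
are at most $R$. Consider such a realization.

By \eqref{AlmostInv} with $\gamma=r(x_t)\lambda$, we have $D(x_{t+1},x_n)\le R+C'$. Hence $D(x_t,x_{t+1})\le3R+C'$. By \eqref{AlmostInv} with $\gamma=r(x_t)$, we get $D(r(x_t)^{-1}x_t,\lambda y)\le3R+2C'$. Finally (Q1) gives
\[
D(e,\lambda)\le3R+2C'+2C(R).
\]
This bound does not depend on $\lambda$.
\end{proof}

\subsection{Preservation of Kazhdan-type properties, II: Exponents $p\le2$}

\begin{proposition}\label{PropSmallp}
If $G$ has Property (TTT), then every approximate lattice in $G$ has Property (FFFF$L^p$) for $1<p\le2$.
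\end{proposition}

\begin{proof}
Apply Corollary \ref{CorRigid} to the field $(\Exp\circ\,\sigma_k)$, with $A=L=G$. It shows that $\sigma_k(xg_k)-\sigma_k(x)\to0$ essentially for every sequence $(g_k)$. By \eqref{TightCriterion}, $G$ is tight. By Proposition \ref{PropTight}, $\sigma$ is bounded on $\Lambda$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{ThmAnalytic}]
The implication (1)$\Rightarrow$(3) is Proposition \ref{PropSmallp}, and (3)$\Rightarrow$(2) is trivial. Assume (2), and let $b$ be a Hilbert-valued wq-cocycle on $G$. It is bounded on $\Lambda$ and on compact sets, hence on finite products of such sets. By \eqref{NoEscape} there is a compact set $K$ such that every $Vg$ meets $\Lambda K$. So $G=V^{-1}\Lambda K$, and $b$ is bounded.
\end{proof}

For general approximate groups, (2) and (3) are very different.

\begin{example}
Let $L<\SL_5(\R)$ be the group of block upper triangular matrices with diagonal blocks $1,\SL_3(\R),1$. It has Property (TTT). Indeed, $\SL_3(\R)$ has it \cite{Oz} and acts transitively on the non-zero rows and on the non-zero columns, while the centre consists of commutators. By \cite{Du}, the lattice $\Gamma$ of integral points of $L$ has Property (TTT).

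Let $z$ generate the centre of $\Gamma$, and let $\Lambda$ be the union of $\langle z\rangle$ with a finite symmetric generating set of $\Gamma$. Then $(\Lambda,\Gamma)$ is an approximate group with Property (FFF$H$). Choose a transversal $T$ for $\langle z\rangle$ in $\Gamma$ and put $b(tz^k):=k$ for $t\in T$. This is a $2$-Freiman wq-cocycle which is proper on $\Lambda$. So $(\Lambda,\Gamma)$ is a-FFFF$H$-menable.
\end{example}

\subsection{Preservation of Kazhdan-type properties, III: Exponents $p>2$}
The first assertion of Theorem \ref{ThmLp} follows from Proposition \ref{PropSmallp} and \cite{Du}. For the second, let $p>2$ and $E=L^p(Y)$. The map $\Exp$ is no longer available on $E$. As in \cite{BFGM,Mi}, we use the Mazur map together with commuting subgroups.

The Mazur map $M(v):={\rm sgn}(v)|v|^{p/2}$ is a uniform homeomorphism between the unit balls of $L^p(Y)$ and $L^2(Y)$. It intertwines linear isometries with orthogonal operators; see \cite[\S4]{BFGM}. Using the map $\Exp$ of the Hilbert space $\R$, put
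\[
\Psi(v):=\frac1{\sqrt2}\Big(M\Big(\frac v{1+\|v\|}\Big),\ \Exp\log(1+\|v\|)\Big).
\]
This map takes values in a Hilbert unit ball and intertwines $O(E)$ with orthogonal operators. For arbitrary sequences in $E$ it satisfies
\begin{equation}\label{PsiProperty}
\Psi(v_k)-\Psi(w_k)\to0\quad\Longleftrightarrow\quad\|v_k-w_k\|=o(1+\|v_k\|).
\end{equation}

Let $e_{ij}(s)\in\SL_4(\R)$ be the elementary matrices and $U_{ij}:=e_{ij}(\R)$. For $\{i,j,m,n\}=\{1,2,3,4\}$, let $N_{ij}$ be the Heisenberg group generated by $U_{im},U_{in},U_{mj},U_{nj}$. Let $L_{ij}$ be its semidirect product with $\langle U_{mn},U_{nm}\rangle\cong\SL_2(\R)$. The group $L_{ij}$ centralizes $U_{ij}\subset N_{ij}$. It embeds as a closed subgroup of $G$ under the given homomorphism, which we suppress from the notation.

By \cite[Thm.\ 1 and Prop.\ 3]{Oz}, every Hilbert-valued wq-cocycle on $\SL_2(\R)\ltimes\R^2$ is bounded on $\R^2$. The group $N_{ij}$ is boundedly generated by two such copies of $\R^2$. Hence Corollary \ref{CorRigid} applies to $N_{ij}\subset L_{ij}$.

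\begin{lemma}\label{LemVelocity}
Let $(u_k)$ be a sequence in $U_{ij}$, and put $v_k(x):=\sigma_k(xu_k)-\sigma_k(x)$. Then for every sequence $(g_k)$ in $N_{ij}$,
\[
\frac{\|v_k(xg_k)-v_k(x)\|}{1+\|v_k(x)\|}\longrightarrow0\quad\text{essentially}.
\]
\end{lemma}

\begin{proof}
By (S2) and \eqref{PsiProperty}, $(\Psi\circ v_k)$ is a field, with exceptional sets $B_k\cup B_ku_k^{-1}$. If $(g_k)$ is a bounded sequence in $L_{ij}$, then
\[
v_k(xg_k)-v_k(x)=\big(\sigma_k(xu_kg_k)-\sigma_k(xu_k)\big)-\big(\sigma_k(xg_k)-\sigma_k(x)\big).
\]
This tends to zero essentially by (S1). So the field is flat along $L_{ij}$. Now apply Corollary \ref{CorRigid} and \eqref{PsiProperty}.
\end{proof}

\begin{lemma}\label{LemRoot}
The group $U_{13}$ is tight.
\end{lemma}

\begin{proof}
Let $(s_k)$ be a real sequence, and put $u_k:=e_{13}(s_k)$ and $u_k':=e_{23}(s_k)$. Let $v_k$ and $v_k'$ be the corresponding maps from Lemma \ref{LemVelocity}. Put $n_k:=1+\|v_k\|+\|v_k'\|$ and $h_k:=\|v_k\|/n_k$. By (S2) we have $h\in\cA$.

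The element $a:=e_{12}(1)$ satisfies $a^ju_k'a^{-j}=u_k^ju_k'$. Fix $j\ge1$. We have $u_k\in N_{13}\cap N_{23}$ and $a\in N_{13}$. So (S1) and Lemma \ref{LemVelocity} give, uniformly outside a negligible sequence,
\begin{align*}
v_k'(xa^j)&=\sigma_k(xu_k^ju_k')-\sigma_k(x)+o(1)\\
&=\sum_{i=0}^{j-1}v_k(xu_k^i)+v_k'(xu_k^j)+o(1)=jv_k(x)+v_k'(x)+o(n_k(x)),\\
v_k(xa^j)&=v_k(x)+o(n_k(x)).
\end{align*}
Fix $\eta>0$, and choose $J$ such that $J\eta-2>2/\eta$. Let $j\ge J$. For most $k$, and for $x$ outside a negligible sequence, the inequality $h_k(x)\ge\eta$ then implies
\[
h_k(xa^j)\le\frac{\|v_k(xa^j)\|}{\|v_k'(xa^j)\|}\le\frac2{j\eta-2}<\eta.
\]
Hence $f:=\max(h-\eta,0)\in\cA$ satisfies $\omega(f\,(a^j\cdot f))=0$ for all $j\ge J$. By invariance of $\omega$ and the Cauchy--Schwarz inequality, for every $m\ge1$,
\[
m^2\omega(f)^2\le\omega\Big(\Big(\sum_{i=1}^ma^{iJ}\cdot f\Big)^2\Big)=m\,\omega(f^2).
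\]
So $\omega(f)=0$. As $\eta$ was arbitrary, $\omega(h)=0$. By Proposition \ref{PropMean}(ii), $\|v_k\|/n_k\to0$ essentially.

Exchanging the indices $1$ and $2$ shows that $\|v_k'\|/n_k\to0$ essentially as well. Hence $1/n_k\to1$ and $v_k\to0$ essentially. The lemma follows from \eqref{TightCriterion}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{ThmLp}]
By Lemma \ref{LemRoot}, every conjugate of $U_{13}$ is tight, and so is every finite product of such conjugates. The diagonal subgroup of $\langle U_{13},U_{31}\rangle$ is contained in such a product. Its identity component is a non-trivial one-parameter subgroup of $A$, for a suitable Cartan decomposition $G=KAK$.

The Weyl group acts irreducibly on the Lie algebra of $A$. So $A$ is a product of finitely many conjugates of this one-parameter subgroup, and it is tight. As $K$ is compact, $G$ is tight. By Proposition \ref{PropTight}, $\sigma$ is bounded on $\Lambda$.
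\end{proof}

\end{document}
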